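\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dP}{\overrightarrow{P}}
\newcommand{\dC}{\overrightarrow{C}}
\newcommand{\dK}{\overleftrightarrow{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\bf\Large A directed analogue of the Erd\H{o}s--Gallai theorem on paths, for all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1959, Erd\H{o}s and Gallai bounded the size of a graph with no path
of length $k$, and the exact maximum for every order was later found by
Faudree and Schelp. For digraphs, the maximum number of arcs was
determined by Zhou and Li when the order $n$ is sufficiently large, and
by Johnston, Palmer and Sarkar when $n\geq 50k^6$. In this paper we
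determine it for all $n$ and $k$. It is attained by a digraph built from
one complete digraph and a transitively oriented Tur\'an graph. We show
that the Tur\'an graph alone becomes extremal at
$n=k+k^{3/2}/2-O(\sqrt{k})$, and we find all extremal digraphs when
$n\geq 3k$, and when $k\geq 20$ and $n\geq k+2$. We also solve the
problem in which an arbitrary family of strong digraphs is forbidden
together with the path, in terms of the Tur\'an numbers of that family.
\end{abstract}

\section{Introduction}

Our digraphs have no loops or parallel arcs, but cycles of length 2 are
allowed. Paths and cycles in a digraph are always directed. We write
$e(D)$ for the number of arcs of a digraph $D$, and $D[S]$ for the
subdigraph induced by $S\subseteq V(D)$. Two vertices are
\emph{nonadjacent} if there is no arc between them in either direction.
A digraph is \emph{strong} if each of its vertices can be reached from
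every other one by a path.

Let $\dP_n$, $\dC_n$ and $\dK_n$ be the path, the cycle and the complete
digraph of order $n$. For a family $\cF$ of digraphs, the
\emph{Tur\'an number} $\ex(n,\cF)$ is the largest number of arcs in an
\emph{$\cF$-free} digraph of order $n$, that is, one with no member of
$\cF$ as a subdigraph. An $\cF$-free digraph with this many arcs is
\emph{extremal}. We put $\ex(0,\cF)=0$. Some sets are said to have
\emph{almost equal} sizes if any two sizes differ by at most one. The
\emph{Tur\'an graph} $T_{n,t}$ is the complete $t$-partite graph of
order $n$ with classes of almost equal sizes, and $e(T_{n,t})$ is its
number of edges.

\subsection{Long paths in digraphs}

One of the oldest questions in extremal graph theory asks how many
edges force a path of given length. Erd\H{o}s and Gallai \cite{EG}
proved that a graph of order $n$ with no path of length $k$ has at most
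$(k-1)n/2$ edges. Faudree and Schelp \cite{FS} found the exact maximum
for all $n$ and $k$.

Digraphs behave differently. If the classes of $T_{n,k}$ are linearly
ordered and every edge is directed forwards, then we get a
$\dP_{k+1}$-free digraph with quadratically many arcs. It is called a
\emph{transitive Tur\'an digraph}. For large $n$ it is the best
construction.

\begin{theorem}[Zhou and Li \cite{ZL}]\label{ThZL}
For every $k\geq 1$ and all sufficiently large $n$, we have
$\ex(n,\dP_{k+1})=e(T_{n,k})$, and the extremal digraphs are the
transitive Tur\'an digraphs.
\end{theorem}

An explicit range was obtained recently.

\begin{theorem}[Johnston, Palmer and Sarkar \cite{JPS}]\label{ThJPS}
If $n\geq 50k^6$, then $\ex(n,\dP_{k+1})=e(T_{n,k})$.
\end{theorem}

At the other end of the range, Lewin's arc condition for Hamilton
cycles in strong digraphs \cite{Le} gives $\ex(k+1,\dP_{k+1})=k(k-1)$,
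which is almost twice $e(T_{k+1,k})$ for large $k$. See \cite{BT} for a
survey of early conditions of this kind. Zhou and Li settled the case
$k\leq 2$ for all $n$, and pointed out the difficulty of small $n$ when
$k\geq 3$. Since $\ex(n,\dP_{k+1})=n(n-1)$ for $n\leq k$, the remaining
problem is the following.

\begin{problem}\label{PrPath}
Determine $\ex(n,\dP_{k+1})$ for all $n>k\geq 1$.
\end{problem}

For $0\leq a\leq k-1$ and $n>k$, let $\cD_{n,k}^a$ be the set of
digraphs constructed as follows. Take a complete digraph on $a$
vertices, and $k-a$ independent sets of almost equal sizes with $n-a$
vertices in total. Arrange these blocks in any linear order, and add
all arcs from earlier blocks to later blocks. A path contains at most
one vertex of each independent block, so it has at most $k$ vertices.
Each member of $\cD_{n,k}^a$ has
$$f(n,k,a)=a(n-1)+e(T_{n-a,k-a})$$
arcs, and $\cD_{n,k}^0$ consists of the transitive Tur\'an digraphs.

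Our main theorem solves Problem \ref{PrPath}. Its content is the upper
bound; we claim no novelty for the construction.

\begin{theorem}\label{ThMain}
For all $n>k\geq 1$,
$$\ex(n,\dP_{k+1})=\max_{0\leq a\leq k-1}\left\{a(n-1)+e(T_{n-a,k-a})\right\}.$$
\end{theorem}

We call $a$ \emph{optimal} if it attains this maximum. The intermediate
values of $a$ are needed. For example, when $k=100$ and $n=200$, the
only optimal value is $a=93$. The next theorem finds the true range of
Theorem \ref{ThJPS} up to an additive error of $\sqrt{k}$.

\begin{theorem}\label{ThThreshold}
Let $n>k\geq 1$.\\
(1) If $n\geq k+\frac12k^{3/2}$, then $a=0$ is the only optimal value,
and $\ex(n,\dP_{k+1})=e(T_{n,k})$.\\
(2) If $n\leq k+\frac12k^{3/2}-\sqrt{k}$, then
$\ex(n,\dP_{k+1})>e(T_{n,k})$.
\end{theorem}

We also describe the extremal digraphs.

\begin{theorem}\label{ThExtremal}
Suppose that $n\geq 3k$, or that $k\geq 20$ and $n\geq k+2$. Then a
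digraph of order $n$ is extremal for $\dP_{k+1}$ if and only if it
belongs to $\cD_{n,k}^a$ for some optimal $a$.
\end{theorem}

Some restriction on $n$ and $k$ is necessary here. The disjoint union
of $\dK_k$ and an isolated vertex is extremal for $n=k+1$, and two
disjoint copies of $\dK_4$ are extremal for $(n,k)=(8,4)$.

\subsection{Long paths and strong subdigraphs}

For graphs, Katona and Xiao \cite{KX} studied the effect of forbidding
a long path and a large clique at the same time. For digraphs we
consider a wider question.

\begin{problem}\label{PrFamily}
Given a family $\cF$ of strong digraphs, determine
$\ex(n,\cF\cup\{\dP_{k+1}\})$.
\end{problem}

The answer depends only on the Tur\'an numbers of $\cF$ at orders less
than $k$. Theorem \ref{ThMain} is the case $\cF=\emptyset$.

\begin{theorem}\label{ThFamily}
Let $\cF$ be a family of strong digraphs, each of order at least $2$.
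For all $n>k\geq 1$,
$$\ex(n,\cF\cup\{\dP_{k+1}\})=\max_{0\leq a\leq k-1}
\left\{\ex(a,\cF)+a(n-a)+e(T_{n-a,k-a})\right\}.$$
\end{theorem}

This gives explicit formulas, valid for all $n>k$, for complete
digraphs and for cycles. Indeed, Brown and Harary \cite{BH} proved that
$\ex(a,\dK_{r+1})=\binom{a}{2}+e(T_{a,r})$, and Zhou and Li \cite{ZL}
proved that
$\ex(a,\dC_{r+1})=\binom{a}{2}+q\binom{r}{2}+\binom{s}{2}$, where
$a=qr+s$ and $0\leq s<r$.

Our approach has a parallel in the work of Li and Ning \cite{LN} on
Erd\H{o}s' theorem for Hamilton cycles. They replace a non-Hamiltonian
graph by its Bondy--Chv\'atal closure \cite{BC}, which is still
non-Hamiltonian and has at least as many edges. They then bound the
edge number through a clique of the closure and the few edges that can
meet the other vertices. The proof of the closure theorem reverses a
subpath, and this cannot be done in a digraph. We use instead a closure
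in which each cycle of a minimum cycle partition becomes a block, and
the blocks are joined in an acyclic way. It creates no longer path, and
it preserves the number of arcs \emph{on average}.

Two of the ingredients are classical. Merging the cycles of a smallest
cycle factor is a standard device (see, for example, \cite{Y}), and
labelling vertices by longest paths is the argument of Gallai \cite{G}
and Roy \cite{R}. The new steps are the averaging in Lemma
\ref{LeClosure} and the count in Lemma \ref{LeCount}.

\section{Preliminaries}

The first subsection introduces the closure and bounds its number of
arcs. The second one compares the values $f(n,k,a)$.

\subsection{Structural lemmas for digraphs}

A \emph{cycle partition} of a digraph $D$ is a partition of $V(D)$ in
which each part is a single vertex or the vertex set of a cycle. It is
\emph{minimum} if it has as few parts as possible. Fix a minimum cycle
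partition $H_1,\ldots,H_m$, put $h_i=|H_i|$, and fix a spanning cycle
$C_i$ of $D[H_i]$ whenever $h_i\geq 2$.

If $h_i\geq 2$, a \emph{gate} of $H_i$ is an ordered pair $(y,x)$ such
that $xy$ is an arc of $C_i$. If $H_i=\{v\}$, its only gate is $(v,v)$.
In both cases:
\begin{itemize}
\item for each gate $(y,x)$, there is a spanning path of $D[H_i]$ from
$y$ to $x$;
\item $H_i$ has $h_i$ gates, and each of its vertices occurs exactly
once as a first entry and exactly once as a second entry.
\end{itemize}

A \emph{selection} $\sigma$ consists of one gate $(y_i,x_i)$ of each
part $H_i$. Let $\Gamma_\sigma$ be the digraph on $\{1,\ldots,m\}$ in
which $ij$ is an arc if and only if $i\neq j$ and $x_iy_j$ is an arc of
$D$. The \emph{weight} of a path in $\Gamma_\sigma$ is the sum of the
numbers $h_i$ over its vertices $i$.

The \emph{$\sigma$-closure} $D_\sigma$ is the following digraph on
$V(D)$. Inside each part it agrees with $D$. For $i\neq j$, it has all
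arcs from $H_i$ to $H_j$ if $ij$ is an arc of $\Gamma_\sigma$, and no
arc from $H_i$ to $H_j$ otherwise. Note that $D_\sigma$ need not
contain $D$.

\begin{lemma}\label{LeClosure}
Let $D$ be a $\dP_{k+1}$-free digraph.\\
(1) For every selection $\sigma$, the digraph $\Gamma_\sigma$ has no
cycle, and each of its paths has weight at most $k$.\\
(2) The average of $e(D_\sigma)$ over all selections $\sigma$ equals
$e(D)$.
\end{lemma}

\begin{proof}
(1) Let $Q_i$ be a spanning path of $D[H_i]$ from $y_i$ to $x_i$. If
$i_1i_2\cdots i_r$ is a path of $\Gamma_\sigma$, then
$Q_{i_1}Q_{i_2}\cdots Q_{i_r}$ is a path of $D$ with vertex set
$H_{i_1}\cup\cdots\cup H_{i_r}$. So the weight is at most $k$. If
moreover $r\geq 2$ and $i_ri_1$ is an arc of $\Gamma_\sigma$, then this
path of $D$ closes to a cycle. Replacing the $r$ parts by their union
gives a cycle partition with fewer parts, a contradiction.

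(2) Choose $\sigma$ uniformly at random, and let $i\neq j$. The vertices
$x_i$ and $y_j$ are independent, and are uniformly distributed on $H_i$
and $H_j$, respectively. If $D$ has $e_{ij}$ arcs from $H_i$ to $H_j$,
then $ij$ is an arc of $\Gamma_\sigma$ with probability
$e_{ij}/(h_ih_j)$. Hence the expected number of arcs of $D_\sigma$ from
$H_i$ to $H_j$ is $e_{ij}$. The arcs inside the parts are unchanged.
\end{proof}

We now divide the vertices of a $\sigma$-closure into levels.

\begin{lemma}\label{LeLevels}
Let $D$ be a $\dP_{k+1}$-free digraph and $\sigma$ be a selection.
There are intervals of integers $I_1,\ldots,I_m\subseteq\{1,\ldots,k\}$
such that $|I_i|=h_i$, and $\max I_i<\min I_j$ for every arc $ij$ of
$\Gamma_\sigma$.
\end{lemma}

\begin{proof}
Let $\ell_i$ be the largest weight of a path of $\Gamma_\sigma$ ending
at $i$. Then $h_i\leq\ell_i\leq k$ by Lemma \ref{LeClosure}. Put
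$I_i=\{\ell_i-h_i+1,\ldots,\ell_i\}$. Let $ij$ be an arc. Since
$\Gamma_\sigma$ has no cycle, a path ending at $i$ avoids $j$ and can be
extended to $j$. Thus $\ell_j\geq\ell_i+h_j$, that is,
$\min I_j>\ell_i=\max I_i$.
\end{proof}

Label the vertices of each $H_i$ bijectively by the elements of $I_i$.
For $1\leq r\leq k$, the \emph{level} $V_r$ is the set of vertices with
label $r$; it may be empty. The \emph{core} is the union of the levels
that have exactly one vertex. It plays the role of the large clique in
\cite{LN}: the next lemma shows that every 2-cycle not contained in the
core is paid for by a nonadjacent pair.

\begin{lemma}\label{LeCount}
Let $D$ be a $\dP_{k+1}$-free digraph of order $n>k$ and $\sigma$ be a
selection. Let $A$ be the core and $a=|A|$. Then $a\leq k-1$ and
\begin{equation}\label{EqCount}
e(D_\sigma)\leq e(D_\sigma[A])+a(n-a)+e(T_{n-a,k-a}).
\end{equation}
If equality holds and $n-a\geq 3(k-a)$, then\\
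(a) the $k-a$ levels outside the core have almost equal sizes;\\
(b) each vertex outside $A$ is a part by itself;\\
(c) each vertex outside $A$ is joined in $D_\sigma$ by exactly one arc
to every vertex not in its level.
\end{lemma}

\begin{proof}
Adjacency in this proof refers to $D_\sigma$. By Lemmas \ref{LeClosure}
and \ref{LeLevels}, two vertices in different parts $H_i$ and $H_j$ are
joined by at most one arc, and they are nonadjacent if
$I_i\cap I_j\neq\emptyset$. In particular, every level is independent.
Put $c_r=|V_r|$. Since $n>k$, some level has at least two vertices, and
so $a\leq k-1$.

For $r\neq s$, let $e(V_r,V_s)$ be the number of arcs between $V_r$ and
$V_s$ in both directions, and let $m_{rs}$ be the number of parts that
meet both levels. We claim that
\begin{equation}\label{EqPair}
e(V_r,V_s)\leq c_rc_s-m_{rs}(c_r-2).
\end{equation}
Among the $c_rc_s$ pairs in $V_r\times V_s$, exactly $m_{rs}$ lie inside
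a part. Each of these carries at most two arcs, and each other pair
carries at most one. Now let a part $H_i$ contain $u\in V_r$ and
$v\in V_s$. Every vertex of $V_r\setminus\{u\}$ lies in another part,
whose interval shares the element $r$ with $I_i$. So $v$ is nonadjacent
to these $c_r-1$ vertices. Different parts give different vertices $v$,
and hence at least $m_{rs}(c_r-1)$ pairs carry no arc. Therefore
$e(V_r,V_s)\leq c_rc_s+m_{rs}-m_{rs}(c_r-1)$, which is (\ref{EqPair}).

Let $S=\{r:c_r\neq 1\}$, so that $|S|=k-a$ and $\sum_{r\in S}c_r=n-a$.
For $r\in S$ and $s\neq r$ we have
\begin{equation}\label{EqSimple}
e(V_r,V_s)\leq c_rc_s.
\end{equation}
This is trivial if $c_r=0$, and follows from (\ref{EqPair}) if
$c_r\geq 2$. Summing over the pairs of levels which are not both in the
core, we obtain
$$e(D_\sigma)\leq e(D_\sigma[A])+a(n-a)+\sum_{r,s\in S,\ r<s}c_rc_s.$$
The last sum is at most $e(T_{n-a,k-a})$, with equality if and only if
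the numbers $c_r$, $r\in S$, are almost equal. This proves
(\ref{EqCount}).

Suppose that equality holds and $n-a\geq 3(k-a)$. Then (a) holds, and so
$c_r\geq 3$ for every $r\in S$. Also, equality holds in (\ref{EqSimple})
for all $r\in S$ and $s\neq r$, so (\ref{EqPair}) gives $m_{rs}=0$. This
proves (b). Each pair in $V_r\times V_s$ now carries at most one arc,
and equality in (\ref{EqSimple}) gives (c).
\end{proof}

\subsection{Numerical inequalities}

Let $\mu(N,t)=\binom{N}{2}-e(T_{N,t})$. This is the minimum of
$\sum_{i=1}^t\binom{c_i}{2}$ over all nonnegative integers
$c_1,\ldots,c_t$ with sum $N$. Fix $n>k$, and put
$$j=n-k,\qquad g(a)=\binom{a}{2}-\mu(n-a,k-a).$$
Then $f(n,k,a)=\binom{n}{2}+g(a)$, so $a$ is optimal if and only if it
maximizes $g$.

We need two expressions for $\mu$. Start with $t$ classes of size one,
and add $j$ vertices one at a time, each to a smallest class. The $i$th
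vertex enters a class of size $\lceil i/t\rceil$, and hence
\begin{equation}\label{EqSum}
\mu(j+t,t)=\sum_{i=1}^{j}\left\lceil\frac{i}{t}\right\rceil.
\end{equation}
If $r$ is the remainder of $j$ modulo $t$, then $r$ classes have size
$\lfloor j/t\rfloor+2$ and the others have size $\lfloor j/t\rfloor+1$.
This gives
\begin{equation}\label{EqSquare}
2\mu(j+t,t)=\frac{j^2}{t}+j+\theta_t,\qquad\mbox{where }\
0\leq\theta_t=\frac{r(t-r)}{t}\leq\frac{t}{4}.
\end{equation}

\begin{lemma}\label{LeThreshold}
(1) If $j\geq\frac12k^{3/2}$, then $g(a)<g(0)$ for $1\leq a\leq k-1$.\\
(2) If $1\leq j\leq\frac12(k-2)\sqrt{k}$, then $k\geq 3$ and
$g(\lceil k/2\rceil)>g(0)$.
\end{lemma}

\begin{proof}
By (\ref{EqSquare}),
$$2\bigl(g(a)-g(0)\bigr)=a(a-1)-\frac{aj^2}{k(k-a)}+\theta_k-\theta_{k-a}.$$

(1) Since $j^2\geq k^3/4$, the right-hand side is at most
$$a(a-1)-\frac{ak^2}{4(k-a)}+\frac{k}{4}
=-\frac{(a-1)(k-2a)^2+ka}{4(k-a)}<0.$$

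(2) The assumption forces $k\geq 3$. Let $a=\lceil k/2\rceil$ and
$t=k-a$. Since $\theta_t\leq t/4\leq a/4$ and $j^2\leq k(k-2)^2/4$,
$$2\bigl(g(a)-g(0)\bigr)\geq a\left(a-\frac54-\frac{(k-2)^2}{4t}\right)
=\frac{a}{4t}\left(t(4a-5)-(k-2)^2\right).$$
For both parities of $k$ we have $t(4a-5)\geq k^2-\frac52k$, and this
exceeds $(k-2)^2$ when $k\geq 3$.
\end{proof}

\begin{lemma}\label{LeOptimal}
Suppose that $n\geq 3k$, or that $k\geq 20$ and $n\geq k+2$. If $a$ is
optimal, then $a\notin\{1,2\}$ and $n-a\geq 3(k-a)$.
\end{lemma}

\begin{proof}
Suppose first that $n\geq 3k$. Then $n-a\geq 3(k-a)$ for all $a$. If
$a\in\{1,2\}$, the inequality is strict, so $T_{n-a,k-a}$ has a class of
size at least 4. Add $a$ classes of size one, and move a vertex from the
large class into one of them. This shows that
$\mu(n,k)\leq\mu(n-a,k-a)-2$. Hence $g(0)>g(a)$, and $a$ is not optimal.

Suppose now that $k\geq 20$ and $2\leq j<2k$. By (\ref{EqSum}), we have
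$g(a)\leq 1+g(0)$ for $a\leq 2$. Let $b=\lfloor k/2\rfloor$ and $t=k-b$,
so that $3t\leq 2k\leq 4t$. The difference
$\lceil i/t\rceil-\lceil i/k\rceil$ is $0$ for $i\leq t$, at most $1$
for $t<i\leq 3t$, and at most $2$ for $3t<i\leq 2k$. Its sum over
$1\leq i\leq j$ is therefore at most $2t+2(2k-3t)=4b$. As $b\geq 10$,
$$g(b)-g(0)\geq\binom{b}{2}-4b>1.$$
So every optimal $a$ is at least 3.

It remains to show that an optimal $a$ satisfies $j\geq 2t$, where now
$t=k-a$; this is equivalent to $n-a\geq 3(k-a)$. If $t=1$, it holds by
assumption. Suppose that $t\geq 2$ and $j\leq 2t-1$. For
$1\leq i\leq 2t-1$, the difference $\lceil i/(t-1)\rceil-\lceil i/t\rceil$
equals $1$ if $i\in\{t,2t-1\}$, and equals $0$ otherwise. By
(\ref{EqSum}), $g(a+1)-g(a)\geq a-2>0$, a contradiction.
\end{proof}

\section{Proofs of the theorems}

\noindent\textbf{Proof of Theorem \ref{ThFamily}.}

For the lower bound, let $0\leq a\leq k-1$. Take a member of
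$\cD_{n,k}^a$ and replace its complete block by an $\cF$-free digraph
with $a$ vertices and $\ex(a,\cF)$ arcs. The new digraph is
$\dP_{k+1}$-free. Every strong subdigraph of order at least 2 lies in
the replaced block, so the digraph is also $\cF$-free. It has
$\ex(a,\cF)+a(n-a)+e(T_{n-a,k-a})$ arcs.

For the upper bound, let $D$ be an $(\cF\cup\{\dP_{k+1}\})$-free digraph
of order $n$, and fix a minimum cycle partition. By Lemma
\ref{LeClosure}(2), there is a selection $\sigma$ with
$e(D_\sigma)\geq e(D)$. Since $\Gamma_\sigma$ has no cycle, every strong
subdigraph of $D_\sigma$ lies in a single part, where $D_\sigma$ agrees
with $D$. Thus $D_\sigma$ is $\cF$-free. Let $A$ be the core and
$a=|A|$. Then $e(D_\sigma[A])\leq\ex(a,\cF)$, and Lemma \ref{LeCount}
gives $a\leq k-1$ and
$$e(D)\leq e(D_\sigma)\leq\ex(a,\cF)+a(n-a)+e(T_{n-a,k-a}).$$
This proves the theorem. \hfill$\Box$

\vskip\baselineskip\noindent\textbf{Proof of Theorem \ref{ThMain}.}

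Apply Theorem \ref{ThFamily} with $\cF=\emptyset$. In this case
$\ex(a,\cF)=a(a-1)$, and $a(a-1)+a(n-a)=a(n-1)$. \hfill$\Box$

\vskip\baselineskip\noindent\textbf{Proof of Theorem \ref{ThThreshold}.}

By Theorem \ref{ThMain},
$$\ex(n,\dP_{k+1})-e(T_{n,k})=\max_{0\leq a\leq k-1}g(a)-g(0).$$
The two assertions now follow from the two parts of Lemma
\ref{LeThreshold}. \hfill$\Box$

\vskip\baselineskip\noindent\textbf{Proof of Theorem \ref{ThExtremal}.}

If $a$ is optimal, then every member of $\cD_{n,k}^a$ is extremal by
Theorem \ref{ThMain}. Conversely, let $D$ be extremal. Fix a minimum
cycle partition, and choose any spanning cycles of its parts. For every
selection $\sigma$, with core $A$ of size $a$, Lemma \ref{LeCount} gives
\begin{align*}
e(D_\sigma)&\leq e(D_\sigma[A])+a(n-a)+e(T_{n-a,k-a})\\
&\leq f(n,k,a)\leq e(D).
\end{align*}
By Lemma \ref{LeClosure}(2), equality holds throughout for every
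$\sigma$. So $a$ is optimal and $D_\sigma[A]$ is complete. By Lemma
\ref{LeOptimal}, either $a=0$ or $a\geq 3$, and assertions (a)--(c) of
Lemma \ref{LeCount} hold.

No 2-cycle of $D_\sigma$ meets two parts. Together with (b), this shows
that $A$ is a part whenever it is nonempty, and then its labels form an
interval. By Lemma \ref{LeLevels}, each arc between different parts goes
from a smaller label to a larger one. In view of (a) and (c), we
conclude that $D_\sigma\in\cD_{n,k}^a$, with $A$ as its complete block.

We finish by showing that $D=D_\sigma$. If $a=0$, then all parts are
single vertices and there is nothing to prove. Let $a\geq 3$. Then $A$
is the only part with more than one vertex, so it is the core for every
choice of its spanning cycle and its gate. Since $D[A]$ is complete, any
ordered pair $(y,x)$ of distinct vertices of $A$ is a gate for some
spanning cycle. Applying (c) to this choice, we obtain:
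\begin{quote}
for every $u\notin A$ and all distinct $x,y\in A$, exactly one of $uy$
and $xu$ is an arc of $D$.
\end{quote}
Fix $u\notin A$. If $D$ has no arc from $u$ to $A$, then it has all arcs
from $A$ to $u$. Otherwise, let $uy$ be an arc with $y\in A$. For any
$y'\in A$, choose $x\in A\setminus\{y,y'\}$. Then $xu$ is not an arc,
and so $uy'$ is an arc. Thus $D$ has all arcs from $u$ to $A$, and
consequently none from $A$ to $u$. In both cases, $D$ and $D_\sigma$
have the same arcs between $u$ and $A$. They agree on all other pairs by
definition. Hence $D=D_\sigma\in\cD_{n,k}^a$. \hfill$\Box$

\end{document}
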